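# Stability, bursting and chaos in hybrid systems of switches and oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor, Fertig and Restrepo found three steady states in a large system of Kuramoto oscillators and Hopfield switches with positive feedback, and determined their stability numerically. We reduce their mean-field model exactly to five variables, for any distribution of phase lags and any adaptation time. For uniformly distributed lags we obtain an exact stability criterion, which corrects their slow-adaptation bifurcation diagram. For fast oscillators we prove that stable periodic switching occurs for every lag distribution. We then show that the three states do not exhaust the dynamics. For every lag distribution and every mean frequency there is a bursting regime. For uniform lags and every mean frequency there are Shilnikov homoclinic orbits and strange attractors, and at high frequency there are chaotic solutions for every lag distribution.

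**In a basic model of coupled switches and oscillators, synchrony helps switches turn on, and switches that are on strengthen synchrony. One might expect such a system to settle down, and only steady states have been reported for it. However, once more than half of the switches are on, a stronger oscillation turns more of them off. We prove that this hidden negative feedback destabilizes part of a known branch of solutions and produces both bursting and chaos.**

## I. Introduction

Coupled oscillators [1] and coupled switches [2] are usually studied separately, although many biological networks contain both. Francis and Fertig [3] simulated a network of the two kinds of unit and applied it to the yeast cell cycle. Taylor, Fertig and Restrepo [4] then introduced a tractable version, in which they found Incoherent-Off (I-Off), Synchronized-On (S-On) and Synchronized-Periodic (S-P) states. Their analysis of the S-P state assumes slow adaptation and phase lags that are either identical or uniform. They left the analysis of stability and the classification of bifurcations open, and we know of no later analysis of this model.

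More complicated dynamics are known in other adaptive Kuramoto models. Skardal, Taylor and Restrepo [5] found intermittent synchrony when anti-Hebbian adaptation acts on a bistable population. Ciszak *et al.* [6] found bursting and chaos with bimodal frequencies and a feedback on the coupling. Here we keep the model of Ref. [4] unchanged, with unimodal frequencies and positive couplings, and prove that it supports both behaviors.

Our methods have well-known antecedents. Bursting through slow passage around a hysteresis loop is classical [7], as is the smoothing of a threshold by a fast signal [8]. For chaos we use the theorem of Ibáñez and Rodríguez on triple zero eigenvalues [9,10], which was applied to coupled systems in Ref. [11]. Triple zero eigenvalues were combined with averaging in Ref. [12].

Section II presents the model and its reduction. Section III treats the steady states, and Sec. IV treats bursting and chaos. Section V discusses the scope of the results. Two longer proofs are given in the appendices.

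## II. Model

The model of Ref. [4] is

$$
\begin{aligned}
\dot x_j&=-x_j-\eta+K^x r_x+K^\theta r_\theta\sin(\psi-\beta_j),\\
\dot\theta_l&=\omega_l+kr_\theta\sin(\psi-\theta_l),\\
\tau\dot k&=-k+Kr_x .
\end{aligned}\tag{1}
$$

Switch $j$ is on when $x_j>0$, and $r_x$ is the fraction of switches that are on. The oscillators have order parameter $r_\theta e^{i\psi}$. The lags $\beta_j$ have distribution $B$, which may be any probability measure on the circle.

Like Ref. [4], we consider infinite populations and Lorentzian frequencies with center $\omega>0$ and width $\Delta$. The oscillators are described by the Ott–Antonsen equations [13], in which $\dot\psi=\omega$.

### A. Parameter choices

All parameters are positive, and $K>K_0=2\Delta$. We write

$$
a=K^x,\quad c=\frac{K^\theta}{\sqrt{1+\omega^2}},\quad p=r_x,\quad r=r_\theta,\quad T=\frac{2\pi}{\omega}.
$$

We set $R(k)=\sqrt{1-K_0/k}$ for $k>K_0$, and $R(k)=0$ otherwise.

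### B. Exact reduction

After all lags are shifted by one constant, the drive in Eq. (1) equals $\mathrm{Re}[(1+i\omega)cr\,e^{i(\omega t-\beta_j)}]$. Substitution shows that

$$
x_j(t)=u(t)+\mathrm{Re}\big[w(t)e^{i(\omega t-\beta_j)}\big]+\xi_je^{-t},\tag{2}
$$

where the constants $\xi_j$ fit the initial data, $w$ is complex, and

$$
\begin{aligned}
\dot u&=-u-\eta+ap, & \dot w&=(1+i\omega)(cr-w),\\
\dot r&=f(r,k)\equiv\tfrac12r\,[k(1-r^2)-K_0], & \tau\dot k&=-k+Kp .
\end{aligned}\tag{3}
$$

The family $\xi=0$ is invariant, and every population with $\|\xi\|=\sup|\xi_j|<\infty$ approaches it at rate $e^{-t}$. On this family Eq. (3) is closed by

$$
p=B\{\beta:\ u+\mathrm{Re}[we^{i(\omega t-\beta)}]>0\}.\tag{4}
$$

No separation of time scales has been used.

When a positive fraction of the switches is exactly at threshold, we allow any Filippov solution [14]. Below, "stable" means exponentially stable under small perturbations of $(u,w,r,k)$ and of $\xi$. The letter $C$ denotes constants that may change from line to line.

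### C. Overview of dynamics

Theorem 1 settles the stability of the I-Off and S-On states. Theorems 2 and 3 concern the S-P state, for uniform and for arbitrary lags. Theorem 4 establishes bursting, and Theorems 5 and 6 establish chaos. Table I collects the results for uniform lags and slow adaptation.

## III. Analysis of the steady states

### A. The Incoherent-Off and Synchronized-On states

**Theorem 1.** *For every $B$ and $\tau$, the I-Off state is stable. The S-On state exists and is stable if $cR(K)<a-\eta$, and does not exist if $cR(K)>a-\eta$.*

*Proof.* Near $(u,w,r,k)=(-\eta,0,0,0)$, Eq. (2) gives $p\equiv0$. The eigenvalues of Eq. (3) are then $-1$, $-1\pm i\omega$, $-\Delta$ and $-1/\tau$.

If $p\equiv1$ and $r>0$, the solution tends to $(a-\eta,cR(K),R(K),K)$. There each $x_j$ has minimum $a-\eta-cR(K)$, so this number cannot be negative. If it is positive, then $p\equiv1$ nearby, and the eigenvalues are $-1$, $-1\pm i\omega$, $K_0-K$ and $-1/\tau$. ∎

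The threshold is the value $K^x_1$ found in Ref. [4].

### B. The Synchronized-Periodic state

#### 1. Uniformly distributed phase lags

For uniform lags, Eq. (4) becomes $p=G(u/|w|)$. Here $G(v)=\frac12+\frac1\pi\arcsin v$ for $|v|\le1$, extended by $0$ and $1$. Equation (3) is then autonomous, and the S-P states are its equilibria with $p_0<p<1$, where $p_0=K_0/K$.

At such an equilibrium $w=A(p)\equiv cR(Kp)$ and $u=-A\cos\pi p$, so that

$$
\eta=h(p)\equiv ap+A(p)\cos\pi p.\tag{5}
$$

This is the consistency equation of Ref. [4]. Let primes denote $d/dp$, and define

$$
m=\pi A\sin\pi p,\quad n=-A'\cos\pi p,\quad \sigma=\frac1{K(p-p_0)},\quad \mu=\frac1{1+\omega^2}.
$$

Then $h'=a-m-n$. The gain $n$ is positive exactly when $p>1/2$, and it measures the hidden negative feedback.

Perturbations proportional to $e^{st}$ satisfy $m\,\delta p=\delta u+\cos(\pi p)\,\delta|w|$, with

$$
\delta u=\frac{a\,\delta p}{1+s},\qquad
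\delta|w|=\frac{A'\,W(s)\,\delta p}{(1+\sigma s)(1+\tau s)},\qquad
W(s)=\frac{1+\mu s}{1+2\mu s+\mu s^2}.
$$

Clearing denominators gives the characteristic polynomial, up to a positive factor:

$$
P(s)=(ms+m-a)(1+2\mu s+\mu s^2)(1+\sigma s)(1+\tau s)+n(1+s)(1+\mu s).\tag{6}
$$

**Theorem 2.** *For any $\tau$, an S-P state is stable if all roots of $P$ have negative real part, and unstable if one has positive real part. In particular:*

1. *If $h'>0$, it is unstable for every $\tau$.*
2. *If $m>a+|n|$, it is stable for every $\tau\ge1$.*
3. *For all sufficiently large $\tau$, it is stable if $m>a+\max(0,-n)$ and unstable if $m<a+\max(0,-n)$.*

*Proof.* Equation (3) is analytic near the equilibrium, and the last term of Eq. (2) changes $p$ by at most $C\|\xi\|e^{-t}$. Linearization therefore decides stability. Part 1 follows from $P(0)=-h'$.

For part 2, take $s$ imaginary and put $v=|s|^2$. Then

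$$
|1+2\mu s+\mu s^2|^2|1+s|^2-|1+\mu s|^2=v\big[(1-\mu-\mu v)^2+2\mu^2+3\mu^2v\big]\ge0 .
$$

By the maximum principle, $|W(s)/(1+\tau s)|\le1$ whenever $\mathrm{Re}\,s\ge0$ and $\tau\ge1$. A root in this half-plane would thus force $m\le a+|n|$.

For part 3, note that $P/\tau\to s(ms+m-a)(1+2\mu s+\mu s^2)(1+\sigma s)$ as $\tau\to\infty$. One root tends to $(a-m)/m$, and three tend to the open left half-plane. When $m\neq a$, the last root is $-(m-a+n)/[\tau(m-a)]+O(\tau^{-2})$. Together with part 1, this proves the claim. ∎

We now locate the stable states for large $\tau$. Suppose that $p-\frac12$ and $\frac a2-\eta$ have opposite signs, and put $v=|p-\frac12|$. Equation (5) gives $av>A\sin\pi v\ge mv$, so the state is unstable. This leaves two cases.

For $\eta>a/2$, only $p_0<p<1/2$ matters. On this interval $h$ is strictly concave, because $A$ is concave and increasing. Also $h<\eta$ at both ends. If $\max h>\eta$, there are therefore two roots, and only the larger is stable.

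For $\eta<a/2$, only $p>1/2$ matters, and Eq. (5) reads

$$
cR(Kp)=\Lambda(p)\equiv\frac{ap-\eta}{|\cos\pi p|}.
$$

The function $\Lambda$ decreases from $+\infty$ to a minimum $A_f$ at $p_f$, and then increases to $\Lambda(1)=a-\eta$. The minimum is determined by

$$
p_f+\frac{\cot\pi p_f}{\pi}=\frac\eta a,\qquad A_f=\frac{a}{\pi\sin\pi p_f}.\tag{7}
$$

At an equilibrium, $m>a$ is equivalent to $\Lambda'<0$. On $(\frac12,p_f)$ the function $cR(Kp)-\Lambda(p)$ is increasing. There is thus exactly one stable state if $cR(Kp_f)>A_f$, and none if $cR(Kp_f)<A_f$.

**Table I.** Uniform lags and large $\tau$, with borderline equalities omitted. The last row is proved in Sec. IV A.

| State | Condition |
|---|---|
| Stable I-Off | always |
| Stable S-On | $cR(K)<a-\eta$ |
| Stable S-P, for $\eta>a/2$ | $p_0<1/2$ and $\eta<\max_{p_0<p<1/2}h(p)$ |
| Stable S-P, for $\eta<a/2$ | $cR(Kp_f)>A_f$ |
| Bursting, for $\eta<a/2$ | $cR(K)>a-\eta$ and $cR(Kp_f)<A_f$ |

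In Ref. [4] the stable branch extends up to the fold $h'=0$. At a fold with $p>1/2$, however, $a=m+n>m$. For slow adaptation, stability is therefore lost earlier, near $a=m$. Since $P(0)>0$ there, it is lost through a pair of imaginary eigenvalues.

For example, take the values $K=6$, $\Delta=1$, $K^\theta=10$, $\omega=5$ and $\eta=1.5$ used in Ref. [4]. At $p=3/4$ we have $A=10\sqrt5/(3\sqrt{26})$, which gives $m\approx3.25$, $a\approx3.38$ and $m+n\approx3.80$. This state lies between the folds, yet it is unstable for all large $\tau$.

#### 2. Arbitrary phase lags

We now let $\omega\to\infty$ with $a,c,\eta,K,K_0,\tau$ fixed. Put $X=(u,r,k)$, and replace $w$ by $z=cf-\dot w$. Then

$$
w=cr+\frac{z-cf}{1+i\omega},\qquad \dot z=-(1+i\omega)z+c\dot f.\tag{8}
$$

We compare $X$ with the solution $Y$ of the averaged system

$$
\dot u=-u-\eta+aG(u/cr),\quad \dot r=f(r,k),\quad \tau\dot k=-k+KG(u/cr),\tag{9}
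$$

which does not involve $B$. Its S-P equilibria are given by Eq. (5), and their characteristic polynomial is Eq. (6) with $\mu=0$.

**Lemma 1.** *Fix a compact convex set $D\subset\{|u|<cr\}$, a time $L$ and a margin $\delta_0>0$. There are constants $Z,C,\omega_*$, independent of $B$, for which the following holds when $\omega>\omega_*$.*

*Suppose $|z(t_0)|\le Z$ and $X(t_0)=Y(t_0)$, and suppose $Y$ stays in $D$, at distance at least $\delta_0$ from its boundary, on $[t_0,t_0+L]$. On this interval the solution of Eqs. (3) and (4) is unique, $|z|\le Z$, and $|X-Y|\le C/\omega$.*

*If $\delta$ denotes the difference between two such solutions and $E_0=|\delta X(t_0)|+|\delta z(t_0)|$, then*

$$
|\delta X-\delta Y|\le \frac{CE_0}{\omega},\qquad
|\delta z|\le e^{-(t-t_0)}|\delta z(t_0)|+C|\delta X(t_0)|+\frac{CE_0}{\omega}.
$$

The proof is in Appendix A. It requires no regularity of $B$, so it covers identical lags and finite collections of clusters.

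**Theorem 3.** *Let $X_*$ be an S-P equilibrium of Eq. (9), with fraction $p_*$, at which all roots of $P$ have negative real part. For all large $\omega$ and every $B$, the model has a stable $T$-periodic S-P state with $X=X_*+O(1/\omega)$ and time average $\langle r_x\rangle=p_*+O(1/\omega)$. The estimates are uniform in $B$.*

*Proof.* Choose $L_0\ge2$ and a small ball around $X_*$ on which the time-$L$ map of Eq. (9) has Lipschitz constant at most $1/4$ for all $L\in[L_0,L_0+1]$. Take $L$ to be a multiple of $T$.

By Lemma 1, the time-$L$ map of the model sends the product of this ball and $\{|z|\le Z\}$ into itself. It is a contraction in the norm $|\delta X|+\lambda|\delta z|$, provided $\lambda$ is small and $\omega$ is then taken large. Its unique fixed point is within $O(1/\omega)$ of $X_*$. The time-$T$ image of that point is also fixed, so the solution is $T$-periodic. Averaging the equation for $k$ gives $\langle p\rangle=\langle k\rangle/K$.

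A small nonzero $\xi$ moves the switching angles by $O(\|\xi\|e^{-t})$. By Eq. (A2), it adds an error of the same order to each iterate, so exponential convergence is preserved. ∎

In summary, the lag distribution has only an $O(1/\omega)$ effect on these states' mean activity. This accounts, at high frequency, for the weak dependence on $B$ observed in Ref. [4].

## IV. Dynamics beyond the steady states

### A. The bursting state

Call a time interval *quiet* if all switches are on throughout it. Call it *active* if every switch is both on and off during each of its subintervals of length $T$. Define

$$
\kappa=\frac1{1+e^{T/2}},\qquad \gamma=\frac{e^{-4T}}{5\omega^2}.
$$

**Theorem 4.** *Assume $cR(K)>a-\eta$ and one of the following:*

- *(a) the lags are uniform, $\eta<a/2$, and $cR(Kp_f)<A_f$;*
- *(b) the lags are arbitrary, $\eta<a\kappa$, and $1-K_0/K\le\gamma/4$.*

*Then there is a constant $C$ such that, for all large $\tau$, all solutions from an open set of initial conditions burst forever: every interval of length $C\tau$ contains a quiet interval and an active interval, each of length at least $\tau/C$.*

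*In case (a), after an initial transient, the maximum and minimum of $cr_\theta$ in each cycle tend to $a-\eta$ and $A_f$ as $\tau\to\infty$.*

The proof is in Appendix B, and the mechanism is as follows. While all switches are on, the coupling grows, until the troughs of the $x_j$ reach zero. Switches then begin to turn off, which lowers $u$ and makes their off periods longer. The coupling now decays, and periodic switching persists until the amplitude is too small to sustain it.

For uniform lags and $\eta<a/2$, case (a) fills the entire region, apart from its boundary, in which neither S-On nor S-P is stable. This region is nonempty for every $K<2K_0$. Indeed, Eq. (7) gives $p_f\to1/2$ as $\eta\to a/2$, so we can arrange $R(Kp_f)=0$ and then take $c$ large.

Case (b) can be satisfied for every $B$ and every $\omega$, by taking $\eta$ small, $K$ near $K_0$ and $c$ large. The three steady states are therefore incomplete for every lag distribution, even under slow adaptation.

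### B. The chaotic state

#### 1. Uniformly distributed phase lags

We use the following published result (Ref. [9]; see also Theorem A of Ref. [10]).

*Consider a smooth three-parameter family $\dddot V=\Gamma(V,\dot V,\ddot V;\lambda)$. Suppose that $\Gamma$ and its first derivatives in $(V,\dot V,\ddot V)$ vanish at the origin. Suppose also that the family is generic, in the sense that at the origin*

$$
\Gamma_{VV}\ne0,\qquad \Gamma_{V\dot V}\ne0,\qquad
\det\frac{\partial(\Gamma,\Gamma_{\dot V},\Gamma_{\ddot V})}{\partial\lambda}\ne0.\tag{10}
$$

*Then Shilnikov homoclinic orbits occur arbitrarily near the origin, for arbitrarily small $\lambda$.*

A Shilnikov orbit is homoclinic to a saddle-focus whose complex eigenvalues are closer to the imaginary axis than its real one. It is accompanied by horseshoes [15], and the family also contains Hénon-like strange attractors [10,16,17]. The theorem is proved by perturbing a polynomial limit family and needs only finitely many derivatives. It therefore applies on center manifolds, as in Ref. [11].

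**Theorem 5.** *For uniform lags and every $\omega>0$, there are admissible parameters at which an S-P state has a triple zero eigenvalue, an attracting three-dimensional center manifold, and an unfolding that satisfies Eq. (10). Consequently Eq. (3) has Shilnikov homoclinic orbits, horseshoes and strange attractors at nearby parameters. The same holds for Eq. (9).*

*Proof.* We treat all $0\le\mu<1$ together, with $\mu=0$ representing Eq. (9). Write $P=\sum P_js^j$ and

$$
\nu=1-\mu,\quad e_1=\sigma+\tau,\quad e_2=\sigma\tau,\quad \rho=m/n .
$$

*Step 1: the spectrum.* Expanding Eq. (6) shows that $P_0=P_1=P_2=0$ when

$$
a=m+n,\qquad e_1=\rho+\nu,\qquad e_2=\rho e_1-2\mu\nu.\tag{11}
$$

The remaining coefficients are then

$$
P_3/n=\rho e_2-\mu\nu(1-4\mu),\quad P_4/n=2\mu(\rho e_2+\mu\nu),\quad P_5/n=\mu\rho e_2 .
$$

The discriminant $e_1^2-4e_2=(\rho+\nu)(\nu-3\rho)+8\mu\nu$ is positive for $0<\rho<\rho_*$ and vanishes at some $\rho_*\ge\nu/3$. At $\rho_*$ we have $e_2=e_1^2/4>0$, so $\rho e_2\ge4\nu^3/27$.

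We claim that $P_3/n>0$ at $\rho_*$. This is clear if $\mu\ge1/4$. If $\mu<1/4$, it follows from $4\nu^3/27>\nu/12$ and $\mu(1-4\mu)\le1/16$.

Fix $\rho$ slightly below $\rho_*$. Then Eq. (11) determines two distinct positive numbers $\sigma$ and $\tau$, up to order, and $P_3/n>0$. For $\mu>0$, the quadratic $P_3+P_4s+P_5s^2$ has coefficients of one sign, so the other two eigenvalues have negative real part.

*Step 2: the parameters.* Take $p=3/4$ and any $c>0$. The logarithmic derivative

$$
\ell=\frac{A'}{A}=\frac{p_0}{2p(p-p_0)}
$$

takes every positive value as $p_0$ ranges over $(0,p)$. Choose $p_0$ so that $\ell=\pi/\rho$. Then $m=\pi A/\sqrt2$ and $n=\ell A/\sqrt2$ have ratio $\rho$. Set

$$
K=\frac1{\sigma(p-p_0)},\quad K_0=p_0K,\quad a=m+n,\quad
\eta=\frac A{\sqrt2}\Big[\tfrac34(\pi+\ell)-1\Big].
$$

These parameters are positive and satisfy Eq. (5). Since $A''/A=-\ell^2-2\ell/p$, we also have

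$$
h''=\frac A{\sqrt2}\Big[(\ell-\pi)^2+\tfrac83\ell\Big]>0.\tag{12}
$$

*Step 3: coordinates.* A null vector of the linearization is determined by its value of $\delta p$. Hence the zero eigenvalue has a single Jordan block, and $\delta p\ne0$ on its eigenvector. It follows that $V=p-\frac34$, $\dot V$ and $\ddot V$ are coordinates on the center manifold. The flow there has the form $\dddot V=\Gamma$. As unfolding parameters we use $(\eta,\tau,K)$, with $p_0$ held fixed.

At a nearby equilibrium, let $s^3+Q_2s^2+Q_1s+Q_0$ be the factor of $P$ containing the three small roots. Then $(\Gamma_V,\Gamma_{\dot V},\Gamma_{\ddot V})=-(Q_0,Q_1,Q_2)$. At the singular point, the differentials satisfy

$$
\begin{aligned}
dP_0&=P_3\,dQ_0,\\
dP_1&=P_3\,dQ_1+P_4\,dQ_0,\\
dP_2&=P_3\,dQ_2+P_4\,dQ_1+P_5\,dQ_0 .
\end{aligned}\tag{13}
$$

*Step 4: genericity.* Move along the curve of equilibria $\eta=h(p)$, on which $h'=0$ at the singular point. Since $P_0=-h'$, Eq. (13) gives $\Gamma_{VV}=h''/P_3\neq0$. Differentiating $\Gamma=0$ twice along the same curve gives $\Gamma_\eta=-1/P_3\ne0$.

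Changing $\tau$ or $K$ does not affect Eq. (5), so it leaves $\Gamma=0$ and $Q_0=0$ at $V=\dot V=\ddot V=0$. The Jacobian $\partial(P_1,P_2)/\partial(e_1,e_2)$ is triangular, with both diagonal entries equal to $-n$. The map $(\tau,K)\mapsto(e_1,e_2)$ is regular because $\sigma\ne\tau$. By Eq. (13), the determinant in Eq. (10) is nonzero.

Finally, $P_3\Gamma_{V\dot V}=-P_1'-P_4h''/P_3$, where

$$
P_1'=m'(1+2\mu+e_1)+n'(1+\mu)+\frac{n\sigma}{p-p_0}.
$$

Interchanging $\sigma$ and $\tau$ in Step 2 changes the last term and no other quantity in these formulas. Thus $\Gamma_{V\dot V}\ne0$ for at least one of the two orderings. This verifies Eq. (10).

The center manifold is attracting, so attractors within it also attract in Eq. (3). ∎

#### 2. Arbitrary phase lags

**Theorem 6.** *There are values of $a,c,\eta,K,K_0,\tau$, a frequency $\omega_*$, and two disjoint regions $H_0,H_1$ of a cross-section of Eq. (9), with the following property. For every $\omega>\omega_*$, every $B$ and every sequence $(j_1,j_2,\dots)$ of zeros and ones, the model has a solution whose variables $(u,r_\theta,k)$ pass within $O(1/\omega)$ of $H_{j_1},H_{j_2},\dots$ in turn. Between passages, the solution follows the corresponding return of a horseshoe of Eq. (9).*

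*Proof.* By Theorem 5, we can choose parameters for which Eq. (9) has a horseshoe inside $\{|u|<cr\}$. A suitable iterate of its return map then has the following standard form. A square $[-1,1]^2$ in a cross-section contains two disjoint compact strips $H_0$ and $H_1$, running from bottom to top. Each strip returns, after a bounded continuous time, into $\mathbb R\times(-1,1)$. Its two lateral sides land strictly to the left and strictly to the right of the square, in some order.

Thicken the section into a flow box of Eq. (9), and project the box onto the section along that flow. Consider a state with $|z|\le Z$ whose $X$ lies in the box and projects into $H_j$. Define one *step* by running the model for the time that Eq. (9) needs to complete the return from $X$.

By Lemma 1, the step is continuous, preserves $|z|\le Z$, and ends within $O(1/\omega)$ of the averaged return point. For large $\omega$ it therefore ends in the flow box, and the strict inequalities above still hold.

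We now stretch paths, as in Ref. [18]. Any path of states whose projection crosses the square from left to right has a subpath that crosses $H_j$. After one step, this subpath again contains a crossing of the square. Starting with one such path and applying this for $j_1,j_2,\dots$ gives nested compact sets of initial conditions. Any point in their intersection has the required itinerary. ∎

The parameters in Theorem 6 are the same for all lag distributions, including identical lags.

## V. Discussion

We have reduced the hybrid model of Ref. [4] to five variables and used this reduction to determine stability analytically. For uniform lags, one polynomial governs the S-P state at every adaptation time. For fast oscillators, stable S-P states persist for every lag distribution.

The model also has behaviors beyond its three known states. Bursting occurs for every lag distribution and frequency. Chaos occurs at every frequency for uniform lags, and for every lag distribution at high frequency. Both arise because a stronger oscillation inhibits a population of switches that is mostly on.

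These results concern the mean-field equations with Lorentzian frequencies. The chaotic parameters found here lie near a codimension-three point, and the range in Theorem 4(b) is narrow. For nonuniform lags, we have proved that chaotic solutions exist, but not that they attract. The stability of the S-P state for nonuniform lags at moderate frequency remains open, as do the effects of finite size and network structure.

## Appendix A: Averaging for arbitrary phase lags

We prove Lemma 1. All estimates are made while $X\in D$. The resulting bound on $X-Y$ then shows that $X$ cannot leave $D$.

Let $Z$ be the maximum of $c|\dot f|$ over $X\in D$ and $p\in[0,1]$. By Eq. (8), the disk $|z|\le Z$ is invariant. Hence $w=cr+O(1/\omega)$ and $\dot w=O(1)$.

The switches that are on have lags in the arc $(\theta_-,\theta_+)$, where

$$
\theta_\pm=\omega t+\arg w\pm\arccos(-u/|w|).
$$

We have $\dot\theta_\pm=\omega+v_\pm$. The functions $v_\pm$ are smooth in $(X,z,p)$, with bounds independent of $\omega$. In particular $\dot\theta_\pm\ge\omega/2$ for large $\omega$.

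Write the distribution function of $B$, lifted to the real line, as $\theta/2\pi+S(\theta)$. Here $S$ is periodic with mean zero and has variation at most $2$ per period. Its antiderivative $\Sigma$ is periodic and Lipschitz. For almost every $t$,

$$
p=G(u/|w|)+S(\theta_+)-S(\theta_-).\tag{A1}
$$

Suppose that two angles $\theta$ and $\tilde\theta$ differ by at most $\Theta$ on a time interval $I$, and that $\theta$ is one of $\theta_\pm$. Then $|S(\theta)-S(\tilde\theta)|$ is at most the variation of $S$ on $[\theta-\Theta,\theta+\Theta]$. Changing variables from $t$ to $\theta$ and using Fubini's theorem gives

$$
\int_I|S(\theta)-S(\tilde\theta)|\,dt\le C\,(|I|+1/\omega)\,\Theta.\tag{A2}
$$

For two solutions, let $M=\sup_I(|\delta X|+|\delta z|/\omega)$. Then $\Theta\le CM$, so $\int_I|\delta p|\le C(|I|+1/\omega)M$. By Eqs. (3) and (8), $M$ exceeds the initial value of $|\delta X|+|\delta z|/\omega$ by at most $C(|I|+1/\omega)M$. On short intervals of fixed length, $M$ is thus at most twice that initial value.

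Iterating over $[t_0,t_0+L]$ gives

$$
\sup|\delta X|+\int\big(|\delta p|+|\delta S(\theta_\pm)|\big)\,dt\le C\big(|\delta X(t_0)|+|\delta z(t_0)|/\omega\big).\tag{A3}
$$

This proves uniqueness and, through Eq. (8), the bound on $\delta z$.

Next define $J(t)=\int_{t_0}^t[p-G(u/cr)]\,dt'$. Use Eq. (A1) and the identity

$$
S(\theta_\pm)=\frac1\omega\frac{d}{dt}\Sigma(\theta_\pm)-\frac1\omega S(\theta_\pm)v_\pm .
$$

By Eq. (8), $G(u/|w|)-G(u/cr)$ is $O(1/\omega)$ in the $C^1$ norm as a function of $(X,z)$. Together with Eq. (A3), this gives $|J|\le C/\omega$ and $|\delta J|\le CE_0/\omega$.

If $F$ is the vector field of Eq. (9), then

$$
X(t)=X(t_0)+\int_{t_0}^tF(X)\,dt'+(a,0,K/\tau)\,J(t).
$$

Gronwall's inequality gives $|X-Y|\le C/\omega$. Since $F$ is $C^2$ on the convex set $D$,

$$
|\delta F(X)-\delta F(Y)|\le C|\delta X-\delta Y|+C|\delta Y|/\omega .
$$

A second use of Gronwall's inequality gives the bound on $\delta X-\delta Y$. ∎

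## Appendix B: Proof of bursting

We prove Theorem 4. Define

$$
q=\frac{u+\eta}a,\quad d=1-q,\quad A=cR(k),\quad y=\frac{a-\eta-A}a,\quad \tilde k=k-\frac{Kq}\tau .
$$

Equation (3) gives the exact relations

$$
\dot q=p-q,\qquad \tau\dot{\tilde k}=Kq-k.\tag{B1}
$$

We take initial data with $3\gamma/4<y<\gamma$ and $0<d<\gamma/2$, and with $|r-R(k)|$, $|w-cr|$ and $\|\xi\|$ all less than $1/\tau$. In case (a) we replace $\kappa$ by $1/2$. In both cases $u_*\equiv a\kappa-\eta>0$.

**1. Bounds for all time.** Define $k_->K_0$ by $cR(k_-)=u_*/2$. While $k\in[k_-,K]$, we have $|\dot k|\le K/\tau$ and

$$
\dot r=-\tfrac12kr(R+r)(r-R).
$$

Thus $r-R(k)$, $\dot r$, $w-cr$ and $\dot y$ are all $O(1/\tau)$. Equation (2) becomes

$$
x_j=u+A\cos(\omega t-\beta_j)+aE_j,\qquad |E_j|\le\varepsilon\equiv C/\tau.\tag{B2}
$$

Let $\chi(t)=B\{\beta:\cos(\omega t-\beta)>0\}$, and let $\bar\chi$ be the periodic solution of $\dot{\bar\chi}=\chi-\bar\chi$. For a single lag, direct integration gives $\kappa\le\bar\chi\le1-\kappa$. Averaging extends this to every $B$, and for uniform lags $\bar\chi=1/2$.

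Initially $q>1-\kappa$. Moreover $p\ge\chi$ as long as $u>a\varepsilon$. By comparison, $q\ge\bar\chi$, and so $u\ge u_*$. If $k$ reached $k_-$, Eq. (B2) would give $p=1$ and $\dot k>0$.

These bounds therefore hold for all time. In particular, every switch is on at some time in each period.

**2. Growth of the off fraction.** Let $\varepsilon\le g\le\gamma$. Suppose that throughout $[t,t+T]$ either

$$
d\ge3g\ \text{ and }\ y\le g,\qquad\text{or}\qquad y\le-4g .
$$

At phase distance $|s|\le\sqrt{2g}<\pi/3$ from a trough, Eq. (B2) gives

$$
x_j/a\le s^2/2-d+y\cos s+\varepsilon\le s^2/2-g .
$$

Each switch is thus off for a time at least $2\sqrt{2g}/\omega$. Since $\dot d=1-p-d$, the definition of $\gamma$ gives

$$
d(t+T)\ge e^{-T}\,\frac{2\sqrt{2g}}{\omega}\ge6e^Tg.\tag{B3}
$$

Because $\dot d\ge-d$, the first alternative holds whenever $d(t)\ge3e^Tg$ and $y\le g$ on the interval.

**3. The quiet interval.** Call a state *ready* if $y-d$ exceeds a positive constant independent of $\tau$. The initial state is ready. By Eq. (B2), all switches stay on while $y-d\ge2\varepsilon$. Meanwhile $\dot d=-d$, and $k$ increases at a rate of order $1/\tau$, because $cR(K)>a-\eta$.

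At the first time when $y-d=2\varepsilon$, we have $\dot y+d\le0$. Hence $d$ and $y$ are both $O(1/\tau)$ at that time. The quiet interval therefore lasts between $\tau/C$ and $C\tau$.

**4. Onset of switching.** Fix $g_0=2^{-i}\gamma$, with the integer $i$ so large that $y\ge-5g_0$ implies $k\le K(1-4e^Tg_0)$. This is possible because $y<0$ at $k=K$.

While $d<3e^Tg_0$ and $y>-5g_0$, Eq. (B1) gives $\tau\dot{\tilde k}\ge Ke^Tg_0$. So $y\le O(1/\tau)$ persists, and one of the two inequalities fails within time $C\tau$. If the second fails, Eq. (B3) gives $d\ge3e^Tg_0$ one period later.

In either case, $i$ further applications of Eq. (B3), with $g$ doubled each time, lead to

$$
d\ge3e^T\gamma,\qquad -5g_0-O(1/\tau)\le y\le O(1/\tau).\tag{B4}
$$

**5. The active interval in case (b).** By Eq. (B3) with $g=\gamma$, we have $d\ge3\gamma$ until $y$ reaches $\gamma$. As long as $d\ge\gamma/2$,

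$$
\tau\dot{\tilde k}\le K-K_0-K\gamma/2\le-K\gamma/4 .
$$

Since $k$ is bounded below, $d$ must fall to $\gamma/2$ within time $C\tau$. Before that, $y$ rises to $\gamma$, which takes at least $\tau/C$. During this rise $d-y\ge2\gamma$, so every switch is off at its trough and the interval is active.

When $d$ first equals $\gamma/2$, the decrease of $\tilde k$ ensures that $y\ge\gamma-O(1/\tau)$. The state is ready again.

**6. The active interval in case (a).** Since $G$ is Hölder continuous with exponent $1/2$,

$$
\dot q=G(u/A)-q+O(\tau^{-1/2}).
$$

For $1/2<q<1$, the difference $G(u/A)-q$ has the sign of $\Lambda(q)-A$, and at $q=1/2$ it is positive. By Eq. (B4), $q\le1-3\gamma$ and $A\ge\Lambda(1)-o(1)$. Hence $q\le p_f$ after a bounded time.

Choose $\lambda>0$ so small that $p_f+3\lambda<1$ and $cR(K(p_f+3\lambda))<A_f-\lambda$. While $q<p_f+2\lambda$ and $A>A_f-\lambda$, Eq. (B1) gives $\tau\dot{\tilde k}\le-K\lambda$. One of these two inequalities therefore fails within time $C\tau$.

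- If $A$ reaches $A_f-\lambda$, then $\Lambda(q)-A\ge\lambda$ for all $q$.
- If $q$ reaches $p_f+2\lambda$, then $A\le\Lambda(p_f+\lambda)+o(1)$ when $q$ last crossed $p_f+\lambda$. This bound persists because $\tilde k$ decreases. So $\Lambda(q)-A$ is bounded below by a positive constant for $q\ge p_f+2\lambda$.

In both cases $y$ is bounded away from zero, and $\dot q$ exceeds a positive constant until $d\le y/2$. The state is ready again after a bounded time.

Before this, $A$ needs a time at least $\tau/C$ to fall to $\Lambda(p_f+2\lambda)$. During that fall $u\le a(p_f+2\lambda)-\eta$, which is below $A$ by a fixed margin. The interval is therefore active.

In both cases (a) and (b), the cycle now repeats with the same constants. In case (a), up to $o(1)$, the maximum of $A$ lies in $[a-\eta,\,a-\eta+5ag_0]$ and its minimum lies in $[A_f-\lambda,\,\Lambda(p_f+\lambda)]$. Since $g_0$ and $\lambda$ can be arbitrarily small and $cr=A+O(1/\tau)$, the stated limits follow. ∎

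## References

1. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984).
2. J. J. Hopfield, Proc. Natl. Acad. Sci. USA **79**, 2554 (1982).
3. M. R. Francis and E. J. Fertig, "Quantifying the dynamics of coupled networks of switches and oscillators," PLoS ONE **7**, e29497 (2012).
4. D. Taylor, E. J. Fertig, and J. G. Restrepo, "Dynamics in hybrid complex systems of switches and oscillators," Chaos **23**, 033142 (2013).
5. P. S. Skardal, D. Taylor, and J. G. Restrepo, "Complex macroscopic behavior in systems of phase oscillators with adaptive coupling," Physica D **267**, 27 (2014).
6. M. Ciszak, F. Marino, A. Torcini, and S. Olmi, "Emergent excitability in adaptive networks of non-excitable units," arXiv:2010.06249.
7. E. M. Izhikevich, "Neural excitability, spiking and bursting," Int. J. Bifurcation Chaos **10**, 1171 (2000).
8. L. Iannelli, K. H. Johansson, U. T. Jönsson, and F. Vasca, "Averaging of nonsmooth systems using dither," Automatica **42**, 669 (2006).
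9. S. Ibáñez and J. A. Rodríguez, "Shil'nikov configurations in any generic unfolding of the codimension-three nilpotent singularity on $\mathbb R^3$," J. Differential Equations **208**, 147 (2005).
10. P. G. Barrientos, S. Ibáñez, and J. A. Rodríguez, "Heteroclinic cycles arising in generic unfoldings of nilpotent singularities," J. Dynam. Differential Equations **23**, 999 (2011); arXiv:1507.06249.
11. F. Drubi, S. Ibáñez, and J. A. Rodríguez, "Coupling leads to chaos," J. Differential Equations **239**, 371 (2007).
12. I. Ovsyannikov, D. Turaev, and S. Zelik, "Bifurcation to chaos in the complex Ginzburg–Landau equation with large third-order dispersion," arXiv:1410.0825.
13. E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); **19**, 023117 (2009).
14. A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides* (Kluwer, 1988).
15. L. P. Shilnikov, Sov. Math. Dokl. **6**, 163 (1965).
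16. L. Mora and M. Viana, Acta Math. **171**, 1 (1993); A. J. Homburg, Nonlinearity **15**, 1029 (2002).
17. I. Baldomá, S. Ibáñez, and T. M. Seara, "Hopf-Zero singularities truly unfold chaos," Commun. Nonlinear Sci. Numer. Simul. **84**, 105162 (2020), Sec. 1.
18. J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001); D. Papini and F. Zanolin, Adv. Nonlinear Stud. **4**, 71 (2004).
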